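\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Alb}{Alb}

\begin{document}

\title[On Hilbert's tenth problem for diagonal forms]{On Hilbert's tenth problem for diagonal forms\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 11U05, 03B25; Secondary: 11R58, 12E25, 14G17}
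\keywords{Hilbert's tenth problem, B\"uchi's problem, diagonal forms, function fields}

\begin{abstract}
Let $q$ be a power of a prime $p$ and let $r\ge 2$. We prove that the solvability of systems of diagonal equations $\sum_j a_{ij}x_j^r=c_i$ over $\bF_q[t]$, or over $\bF_q(t)$, is undecidable if and only if $r$ is not a power of $p$. Earlier results required the characteristic to be large. The undecidability holds over every global function field, and $x^r$ may be replaced by any polynomial over $\bF_p$ that is not additive up to a constant. It follows from a form of B\"uchi's problem with non-constant test points, which we solve in all characteristics at once.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Davis, Putnam, Robinson and Matiyasevich, no algorithm decides whether a system of polynomial equations has an integer solution. B\"uchi asked whether this is already so for systems of diagonal quadratic equations. He observed that it would be enough to find an $M$ such that a monic quadratic polynomial which takes square values at $1,\dots,M$ must be a square (see \cite{Lipshitz}). Pheidas and Vidaux \cite{PV1} extended both questions to higher powers. One can then ask, for any ring $R$ over which Hilbert's tenth problem is undecidable, for which exponents $r$ the problem remains undecidable for the systems
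\[
\sum_j a_{ij}x_j^r=c_i\qquad(i=1,\dots,s).
\]
The survey \cite{PPV} describes these problems and their variants.

Over $\bZ$, Vojta \cite{Vojta} derived a positive answer to B\"uchi's question from the Bombieri--Lang conjecture, and Xiao \cite{Xiao} has announced an unconditional proof. For rings of functions of characteristic zero, squares were treated by Vojta \cite{Vojta}, cubes of polynomials by Pheidas and Vidaux \cite{PV3}, and all exponents by Pasten \cite{Pasten}.

In characteristic $p$ the known results need $p$ to be large. For squares, Pheidas and Vidaux \cite{PV2} assume $p\ge17$ for polynomial rings and $p\ge19$ for rational function fields. Shlapentokh and Vidaux \cite{SV} assume $p\ge312g+169$ for function fields of genus $g$. Under this hypothesis they define multiplication from addition, squares and multiplication by a fixed transcendental element. Pasten and Wang \cite{PW} treat higher powers, again in large characteristic. The restriction comes from the formulation of B\"uchi's problem, since the prime field has only $p$ test points. Enlarging the field of constants does not remove the exceptions either. As Pasten noticed (see \cite{SV}), for $q$ odd the polynomial
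\begin{equation}\label{frob}
(T+t)(T+t^q)
\end{equation}
takes the square value $(b+t)^{q+1}$ at every $b\in\bF_q$.

We remove the restriction by taking the test points in $\bZ[t]$. The argument is not special to powers, and we carry it out for the values of a polynomial $P$. We call $P$ \emph{affine} if $P-P(0)$ is additive. Thus $X^r$, with $r\ge2$, is affine exactly when $r$ is a power of the characteristic. Our results on undecidability, on definability and on B\"uchi's problem are as follows.

\begin{thm}\label{main}
Let $r\ge2$ and $N\ge1$ be integers.
\begin{itemize}
\item[(U)] Let $p$ be any prime and let $P\in\bF_p[X]$ be not affine. Let $R$ be a polynomial ring $k[t]$ over a field, a global function field, or a ring of $S$-integers in such a field, in each case of characteristic $p$. Then no algorithm decides the solvability in $R$ of the systems
\begin{equation}\label{system}
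\sum_j a_{ij}P(x_j)=c_i\qquad(i=1,\dots,s).
\end{equation}
The coefficients lie in $\bF_p[t]$ in the first case and in $R$ in the others. For $P=X^r$ and $R=\bF_q[t]$ or $\bF_q(t)$, the problem is undecidable if and only if $r$ is not a power of $p$.

\item[(D)] Let $k$ be any field, let $[K:k(t)]\le N$, and let $P\in K[X]$ be not affine, with $P'\ne0$. Let $R$ be a subring of $K$ containing $t$ and the coefficients of $P$. Then multiplication in $R$ is positive existentially definable from $0$, $1$, $+$, the multiplications by $t$ and by the coefficients of $P$, and a predicate for $P(R)$. For $P=X^r$, one formula, depending only on $N$ and $r$, serves in every characteristic not dividing $r$.

\item[(B)] For every $D$ there is a finite set $B\subset\bZ[t]$, depending only on $D$, $N$ and $r$, with the following property. Let $k$ be a field of characteristic not dividing $r$, let $[K:k(t)]\le N$, and let $f\in K[T]$ have degree at most $D$. If $f(b)$ is an $r$-th power in $K$ for all $b\in B$, then $f$ is an $r$-th power in $K[T]$.
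\end{itemize}
\end{thm}

\section{Preliminaries: test points and Hilbert sets}

Let $k$ be a field and let $\Lambda$ be the image of $\bZ[t]$ in $k[t]$. To a polynomial $b\in k[t]$ we attach the point $(b,b')$, where $b'=db/dt$, of the affine plane over $k(t)$. The coordinates of this plane are $T$ and $U$.

We call a subset of $k[t]$ \emph{negligible} if some non-zero polynomial in $k(t)[T,U]$ vanishes at all its points $(b,b')$. Finite sets, and finite unions of negligible sets, are negligible.

Put $M_e=\binom{e+2}{2}$. For $m\ge1$, we say that $b_1,\dots,b_M$ are in \emph{$m$-general position} if $M=M_m$ and, for each $e\le m$, no non-zero polynomial in $k(t)[T,U]$ of degree at most $e$ vanishes at $M_e$ of the points $(b_i,b_i')$. This amounts to the non-vanishing of finitely many interpolation determinants, and it implies that the $b_i$ are distinct.

\begin{lemma}\label{greedy}
A set that is not negligible contains elements in $m$-general position for every $m$.
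\end{lemma}

\begin{proof}
We choose the elements one at a time so that, for each $e\le m$, any $M_e$ or fewer of their points impose independent conditions in degree $e$. Through each set of fewer than $M_e$ points already chosen we pass a curve of degree at most $e$. We take the next point outside these finitely many curves.
\end{proof}

We use Hilbert's irreducibility theorem in the following classical form \cite[Chapters 12 and 13]{FJ}. Given finitely many irreducible polynomials in $\bF_q(t)[T,Y]$, monic and separable in $Y$, there is $b\in\bF_p[t]$ such that all of them remain irreducible over $\bF_q(t)$ at $T=b$.

\begin{lemma}\label{hilbert}
Let $k$ be algebraically closed. Let $G_1,\dots,G_s\in k[t,T,Y]$, $s\ge0$, be irreducible, and monic and separable of degree at least $2$ in $Y$. Then the set $H$ of those $b\in\Lambda$ for which no $G_a(t,b,Y)$ has a root in $k(t)$ is not negligible.
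\end{lemma}

\begin{proof}
We first show that $H\neq\varnothing$. Let $A$ be the ring generated by the coefficients of the $G_a$, and let $\tilde A$ be its integral closure in $k$. By the Bertini--Noether theorem there is a homomorphism from $A$ to a finite field $\bF_q$ under which the $G_a$ remain absolutely irreducible and separable. Extend it to $\tilde A\to\overline{\bF}_q$. For $b\in\bZ[t]$, a root of $G_a(t,b,Y)$ in $k(t)$ is integral over $A[t]$, so it lies in $\tilde A[t]$. Its image lies in $\bF_{q^{d!}}[t]$, where $d$ bounds the degrees in $Y$. Hilbert's theorem over $\bF_{q^{d!}}(t)$ gives a $b$ for which this is impossible.

The same applies to the polynomials $G_a(t,b_0+t^eT,Y)$, for $b_0\in\Lambda$ and $e\ge0$. Hence $H$ is $t$-adically dense in $\Lambda$. If $\Psi(b,b')=0$ on $H$, then by continuity this holds on $\Lambda$. The ring of elements of $\Lambda$ with zero derivative is infinite, and for $u,v$ in it we get $\Psi(u+tv,v)=0$. So $\Psi=0$.
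\end{proof}

\section{An elementary estimate}

Coprime polynomials cannot have a large common divisor at many points in general position. In the next lemma the sum has about $m^2/2$ terms, while the coefficient of $h_0$ is linear in $m$.

\begin{lemma}\label{gcd}
Let $k$ be algebraically closed and $m\ge e\ge1$. Let $G_1,\dots,G_s\in k[t,T,U]$ have no common factor, degree at most $e$ in $(T,U)$, and degree at most $h_0$ in $t$. Let $b_1,\dots,b_M\in k[t]$ have degree at most $n$ and be in $m$-general position. For each $i$, let $\eta_i\in k[t]$ be a non-zero common divisor of the $G_l(t,b_i,b_i')$. Then there is a set $I_0$ of at most $e^2$ indices such that
\[
\sum_{i\notin I_0}\deg\eta_i\le 2eM_e\,m\,h_0+O_{m,n}(1).
\]
\end{lemma}

\begin{proof}
Let $\Theta\in k[t]$ be the product of the interpolation determinants in degree $e$ of all sets of $M_e$ of the points $(b_i,b_i')$. It is non-zero, of degree $O_{m,n}(1)$. Let $a\in k$. If $\ord_a\eta_i>\ord_a\Theta$ for $M_e$ indices $i$, then Cramer's rule shows that $t-a$ divides every $G_l$, which is excluded. Therefore, for any set $I$ of indices,
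\begin{equation}\label{lcm}
\sum_{i\in I}\deg\eta_i\le M_e\deg\lcm(\eta_i:i\in I)+M\deg\Theta.
\end{equation}

Since $k$ is infinite, there are two non-zero coprime $k$-linear combinations $G$ and $\tilde G$ of the $G_l$. If one of them lies in $k[t]$, it is divisible by every $\eta_i$ and we are done. Otherwise, homogenize them with respect to $(T,U)$. The resulting forms have degrees $e_1,e_2\le e$ and at most $e^2$ common zeros $\zeta$ in $\bP^2(\overline{k(t)})$.

By general position, the ternary forms of degree $m$ over $k(t)$ have a basis $\Psi_1,\dots,\Psi_M$ such that $\Psi_i$ vanishes at $(b_j,b_j')$ for all $j\ne i$. Using cofactors, we take the coefficients in $k[t]$ and of degree $O_{m,n}(1)$. For each $\zeta$ choose an index $i$ with $\Psi_i(\zeta)\ne0$, and let $I_0$ be the set of chosen indices. A general $k$-linear combination $\Psi$ of the $\Psi_i$, $i\in I_0$, vanishes at no $\zeta$. It does vanish at $(b_j,b_j')$ for every $j\notin I_0$.

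The resultant of $G$, $\tilde G$ and $\Psi$ is thus a non-zero element of $k[t]$, of degree at most $(e_1+e_2)mh_0+O_{m,n}(1)$. It belongs to the ideal of $k[t,T,U]$ generated by the three dehomogenized forms. So it is divisible by $\eta_j$ for every $j\notin I_0$, and \eqref{lcm} gives the result.
\end{proof}

\section{Covers with many rational points: the method}

In this section $k$ is algebraically closed, of any characteristic. We show that a cover of the line has a model of bounded degree in $t$ as soon as it has rational points above enough test points.

\begin{prop}\label{height}
For every $D$ there is $m=m(D)$ with the following property. Let $F\in k(t)[T,Y]$ be irreducible, of total degree at most $D$, and monic of degree $d\ge2$ in $Y$, with discriminant $\Delta(T)\ne0$. Let $b_1,\dots,b_M\in k[t]$ be in $m$-general position and of degree at most $n$, where $n\ge1$. Suppose that, for all $i$, $\Delta(b_i)\ne0$ and $F(b_i,Y)$ has a root in $k(t)$.

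Then there is an irreducible $G\in k[t,T,Y]$, monic and separable of degree $d$ in $Y$, such that:
\begin{enumerate}
\item the total degree of $G$ in $t,T,Y$ is bounded in terms of $D$ and $n$ only;
\item if $b\in k[t]$, $\Delta(b)\ne0$ and $F(b,Y)$ has a root in $k(t)$, then $G(t,b,Y)$ has a root in $k[t]$.
\end{enumerate}
\end{prop}

The proof compares two estimates for the contact of the rational points with the ramification locus. Riemann--Roch shows that the contact is large if the cover has large height. Differentiation turns the contact into a common divisor, which is small by Lemma \ref{gcd}. For $F=Y^2-f$ the second step is the remark that $y$ divides the derivative of $y^2$. This remark underlies the methods of Vojta \cite{Vojta} and of Pheidas and Vidaux \cite{PV2}. Corvaja and Zannier \cite{CZ} combined it with an estimate for greatest common divisors in their work on integral points.

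Throughout the section, $c$ denotes positive integers depending only on $D$, not always the same. The terms $O(1)$ may depend on $D$, $m$ and $n$.

\subsection{The surface}
Let $S$ be the ruled surface obtained by gluing two copies of $\bA^1\times\bP^1$, with coordinates $(t,T)$ and $(\bar t,\bar T)=(1/t,T/t^n)$. Let $\pi:S\to\bP^1$ be the projection, $\Phi$ the fibre $t=\infty$, and $\Sigma$ the section $T=\infty$. Then
\[
\Sigma^2=-n,\qquad K_S=-2\Sigma-(n+2)\Phi,
\]
and $\Sigma+n\Phi$ is nef. In the second chart, $T=b_i$ becomes $\bar T=\bar b_i$, where $\bar b_i=\bar t^{\,n}b_i(1/\bar t)\in k[\bar t\,]$. The points $(\bar b_i,d\bar b_i/d\bar t)$ are the images of the $(b_i,b_i')$ under an invertible linear map over $k(t)$. So the hypotheses on the $b_i$ hold in both charts.

Let $L=k(t,T)[Y]/(F)$, and let $\cC$ be the normalization of $S$ in $L$. The direct image $\cE$ of $\cO_\cC$ on $S$ is locally free of rank $d$, since a normal surface is Cohen--Macaulay. The generic fibre $C$ of $\cC\to\bP^1$ is the regular projective model of $F=0$. The given roots define $k(t)$-points $x_i\in C$ above the $b_i$, at which $T:C\to\bP^1$ is \'etale. In particular $C$ is geometrically integral. Its arithmetic genus $g$ is at most $\binom{D-1}{2}$. On each fibre of $\pi$ the bundle $\cE$ has degree $-\gamma$, where $\gamma=g+d-1\le c$.

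We need two standard facts on a smooth projective surface $Z$ over $k$.
\begin{itemize}
\item[(a)] If $f:Z\to\bP^1$ has a section and $f_*\cO_Z=\cO_{\bP^1}$, then $R^1f_*\cO_Z$ is locally free \cite[Th\'eor\`eme 7.2.1]{Raynaud}.
\item[(b)] $h^1(\cO_Z)-h^2(\cO_Z)\le\dim\Alb(Z)$; see the introduction of \cite{BM}.
\end{itemize}

\begin{lemma}\label{surface}
On every fibre of $\pi$, the bundle $\cE$ is a sum of line bundles with degrees between $-\gamma$ and $0$. Moreover $\chi(\cE)\ge1-g$.
\end{lemma}

\begin{proof}
Let $Z\to\cC$ be a resolution of the finitely many singular points. The point $x_1$ gives a section of $Z\to\bP^1$. By the Leray spectral sequence, the first higher direct image of $\cO_\cC$ on $\bP^1$ embeds in that of $\cO_Z$. So it is locally free, by (a). By base change, $\cE$ has $h^0=1$ on every fibre. Its summands there have degrees at most $0$, and these degrees add up to $-\gamma$.

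The same spectral sequence gives $\chi(\cE)=\chi(\cO_\cC)\ge\chi(\cO_Z)$. A general fibre of $Z$ is integral of arithmetic genus $g$. Hence its image in $\Alb(Z)$ lies in a translate of an abelian subvariety $J$ of dimension at most $g$. The map $Z\to\Alb(Z)/J$ contracts this fibre, hence all fibres. It also contracts the section, which is rational. So it is constant and $\Alb(Z)=J$. Now apply (b).
\end{proof}

We measure the height of the cover by
\[
\lambda=-\deg(\cE|_\Sigma),\qquad h=\max(\lambda,0).
\]
Restriction to $\Sigma$ gives $\chi(\cE(a\Sigma))-\chi(\cE((a-1)\Sigma))=-\lambda+d(1-an)$. Restriction to $\Phi$ shows that each twist of $\cE(a\Sigma)$ by $\Phi$ adds $d(a+1)-\gamma$ to $\chi$. With Lemma \ref{surface} we obtain
\begin{equation}\label{chi}
\chi(\cE(\gamma\Sigma))\ge-\gamma h-O(1),\qquad
\chi(\cE(K_S))\ge2\lambda-O(1).
\end{equation}

Put $A=k[t,T]$ and let $E$ be its integral closure in $L$. Call a polynomial in $A[U]$ \emph{controlled} if it has degree at most $c$ in $(T,U)$ and at most $ch+O(1)$ in $t$. A controlled fraction is a quotient of two such polynomials. A number of field operations and partial differentiations that is bounded in terms of $D$ takes controlled fractions to controlled fractions.

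\begin{lemma}\label{generators}
The $A$-module $E$ is generated by at most $c$ elements $z_j$, each of which is primitive for $L/k(t,T)$. The coefficients of their minimal polynomials, and the traces of the products of at most three of them, are controlled polynomials.
\end{lemma}

\begin{proof}
By Lemma \ref{surface}, on every fibre $\cE(\gamma\Sigma)$ is globally generated and has no $H^1$. So $\cV=\pi_*\cE(\gamma\Sigma)$ is a vector bundle of rank $d(\gamma+1)-\gamma$, the map $\pi^*\cV\to\cE(\gamma\Sigma)$ is surjective, and $\chi(\cV)=\chi(\cE(\gamma\Sigma))$. Write $\cV=\bigoplus_j\cO(-\mu_j)$.

The norm of a non-zero section of $\cE(\gamma\Sigma-\Phi)$ would be a non-zero section of $\cO(d\gamma\Sigma-d\Phi)$. There is none, because this class has intersection $-d$ with the nef class $\Sigma+n\Phi$. Hence all $\mu_j\ge0$, and \eqref{chi} gives $\mu:=\max\mu_j\le\gamma h+O(1)$.

Generators of the summands over $t\ne\infty$ are sections $z_j$ of $\cE(\gamma\Sigma+\mu\Phi)$, and they generate $E$. The non-primitive elements of their $k$-span lie in finitely many proper subspaces. So we may replace the $z_j$ by a basis of this span consisting of primitive elements. The coefficients and traces in the statement are sections of $\cO(a\gamma\Sigma+a\mu\Phi)$ with $a\le\max(d,3)$. Such a section is a polynomial of degree at most $a\gamma$ in $T$ and at most $a\mu$ in $t$.
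\end{proof}

\subsection{The two estimates}
Let $E^\vee\subset L$ be the inverse different of $E/A$. It is contained in the local ring $\cO_{C,x_i}$, because $x_i$ is an \'etale point. Let $\ev_i:\cO_{C,x_i}\to k(t)$ be evaluation. Then $\ev_i(E)=k[t]$, and
\[
\ev_i(E^\vee)=\eta_i^{-1}k[t]
\]
for a non-zero $\eta_i\in k[t]$. Define $\bar\eta_i\in k[\bar t\,]$ in the same way in the second chart, and put $\rho_i=\deg\eta_i+\deg\bar\eta_i$.

\begin{lemma}\label{lower}
For every set $I$ of $2\gamma+1$ indices, $2\lambda\le\sum_{i\in I}\rho_i+O(1)$.
\end{lemma}

\begin{proof}
The bundle $\cE(K_S)$ has no non-zero section on any fibre. By Serre duality and \eqref{chi}, we get $h^2(\cE^\vee)=0$ and $h^0(\cE^\vee)\ge2\lambda-O(1)$.

Through the trace form, a global section $\omega$ of $\cE^\vee$ is an element of $L$. As a function on $C$, its poles are bounded by the different, which has degree $2\gamma$. So $\omega$ is determined by the values $\ev_i(\omega)$, $i\in I$. The poles of $\ev_i(\omega)\in k(t)$ are bounded by $\eta_i$ at the finite places and by $\bar\eta_i$ at infinity. Hence $\ev_i(\omega)$ lies in a fixed $k$-vector space of dimension at most $\rho_i+1$.
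\end{proof}

The next lemma makes no assumption on the ramification, which may be wild or have inseparable residue extensions.

\begin{lemma}\label{upper}
There are controlled polynomials $G_l\in A[U]$, without common factor, such that $\eta_i$ divides $G_l(t,b_i,b_i')$ for all $i$ and $l$.
\end{lemma}

\begin{proof}
The derivations $\partial_t$ and $\partial_T$ extend uniquely to $L$. For $z\in L$ put
\[
\delta z=\partial_tz+U\partial_Tz\in L[U].
\]
Let $\fM$ be the $E[U]$-module generated by $1$ and the $\delta z$, $z\in E$. By the Leibniz rule it is generated by $1$ and the $\delta z_j$.

Since $x_i$ is an \'etale point, $\partial_t$ and $\partial_T$ preserve $\cO_{C,x_i}$. Extend $\ev_i$ to $\cO_{C,x_i}[U]$ by $U\mapsto b_i'$. Then $\ev_i(\delta z)=\ev_i(z)'$. Indeed, both sides are $k$-derivations from $\cO_{C,x_i}$ to $k(t)$, and they agree on $t$ and $T$. Therefore
\begin{equation}\label{integral}
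\ev_i(\fM^2)\subset k[t].
\end{equation}

We claim that
\begin{equation}\label{codim}
E^\vee\subset(\fM^2)_\fp\quad\text{for every prime $\fp$ of $A[U]$ of height one.}
\end{equation}
If $\fp\cap A=0$, this is clear since $1\in\fM$. Otherwise $\fp$ is generated by a prime element of $A$. The ring $E[U]_\fp$ is then a semilocal principal ideal domain. Its valuations $w$ are the Gauss extensions of the valuations of the height-one primes $\fq$ of $E$ above that element.

Fix $\fq$ and $w$. As $k$ is perfect, the normal surface $\cC$ is smooth at $\fq$. So there are $u_1,u_2\in E$ whose differentials form a basis of $\Omega_{E_\fq/k}$. The different at $\fq$ is generated by the Jacobian determinant $\partial(t,T)/\partial(u_1,u_2)$, whose inverse is
\[
\partial_tu_1\,\partial_Tu_2-\partial_Tu_1\,\partial_tu_2.
\]
Since $w(\delta u_a)=\min(w(\partial_tu_a),w(\partial_Tu_a))$, every $\omega\in E^\vee$ satisfies $w(\omega)\ge w(\delta u_1\,\delta u_2)$. But $\delta u_1\,\delta u_2\in\fM^2$, and \eqref{codim} follows.

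As an $A[U]$-module, $\fM^2$ is generated by the elements $z_a$, $z_a\delta z_j$ and $z_a\delta z_j\delta z_{j'}$. Choose a basis of $L/k(t,T)$ among the $z_j$. By Lemma \ref{generators} and the trace form, the structure constants of this basis and the coordinates of all the $z_j$ are controlled fractions. If $F_j$ is the minimal polynomial of $z_j$, then
\[
\delta z_j=-(\delta F_j)(z_j)\big/(\partial_YF_j)(z_j).
\]
So our generators are the columns of a matrix of controlled fractions, of rank $d$, with $d$ rows and at most $c$ columns. Write its non-zero $d\times d$ minors as $\theta G_l$, where $\theta\in k(t,T,U)$ and the $G_l\in A[U]$ have no common factor. The $G_l$ are controlled.

Let $\omega\in E^\vee$. Replace one column of the $l$-th minor by the coordinates of $\omega$, and divide by $\theta$. By \eqref{codim} the result is integral at every prime of height one, so it lies in $A[U]$. Cramer's rule now gives $G_l\,\omega\in\fM^2$. By \eqref{integral}, $G_l(t,b_i,b_i')\ev_i(\omega)\in k[t]$, which is the assertion.
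\end{proof}

\begin{proof}[Proof of Proposition \ref{height}]
The polynomials of Lemma \ref{upper} satisfy the hypotheses of Lemma \ref{gcd} with $e=c$ and $h_0=ch+O(1)$, provided $m\ge e$. The same is true in the second chart. So, after at most $c$ indices are removed, the remaining $\rho_i$ have sum at most $cmh+O(1)$.

Recall that $c$ and $\gamma$ are bounded in terms of $D$ alone, while $M\ge m^2/2$. We can therefore fix $m=m(D)$ so large that the $2\gamma+1$ smallest $\rho_i$ have sum at most $h+O(1)$. Lemma \ref{lower} gives $2\lambda\le h+O(1)$, and so $h=O(1)$.

Let $G$ be the minimal polynomial of $z_1$. Then (1) follows from Lemma \ref{generators}. A root as in (2) is a smooth point of the curve $F=0$, so it gives a $k(t)$-point of $C$ above $b$. The value of $z_1$ there is a root of $G(t,b,Y)$. It lies in $k[t]$ because $G$ is monic.
\end{proof}

\section{Finite sets of test points}

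We now deduce a specialization statement that is independent of the coefficients. Uniformity of this kind in Hilbert's theorem was asked for by Yasumoto \cite{Yasumoto}; see also \cite{DW}. The bounds over function fields in \cite{BSE} and \cite{PS} depend on the height of the polynomial, so they cannot be used for our purpose.

\begin{prop}\label{test}
For all $D$ and $N$ there is a finite set $B\subset\bZ[t]$ with the following property. Let $k$ be any field and $[K:k(t)]\le N$. Let $F\in K[T_1,\dots,T_\nu,Y]$ have total degree at most $D$ and be monic of positive degree in $Y$, with discriminant $\Delta\neq0$. Suppose that $F(b,Y)$ has a root in $K$ for every $b\in B^\nu$ with $\Delta(b)\ne0$. Then $F$ has a root in $K[T_1,\dots,T_\nu]$.
\end{prop}

\begin{proof}
Since $F$ is monic, it is enough to find a root in $K(T_1,\dots,T_\nu)$.

\emph{The case $N=\nu=1$.} Write $\bZ[t]$ as an increasing union of finite sets $B_j$, and suppose that each $B_j$ has a counterexample $(k_j,F_j)$, with discriminant $\Delta_j$. Fix a non-principal ultrafilter on the indices $j$; ``almost all'' will refer to it. Let $k^*$ be the ultraproduct of the algebraic closures $\bar k_j$, and let $\Lambda$ be the image of $\bZ[t]$ in $k^*[t]$. Two elements of $\bZ[t]$ have the same image in $\Lambda$ if and only if they have the same image in $k_j[t]$ for almost all $j$.

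Factor $F_j=F_{j,1}\cdots F_{j,s}$ into irreducible polynomials over $k_j(t)$, monic in $Y$. We may assume that $s$ does not depend on $j$. Each factor has degree at least $2$ in $Y$. Let $\Lambda_a$ be the set of $b\in\Lambda$ such that, for almost all $j$, $\Delta_j(b)\ne0$ and $F_{j,a}(b,Y)$ has a root in $k_j(t)$. The $\Delta_j$ have boundedly many roots, so the $\Lambda_a$ cover all but finitely many elements of $\Lambda$.

Suppose that $\Lambda_a$ is not negligible. By Lemma \ref{greedy} it contains elements in $m(D)$-general position, which we lift to $\bZ[t]$. They are in $m(D)$-general position in $k_j[t]$ for almost all $j$. For almost all $j$ the curve $F_{j,a}=0$ also has a smooth rational point, so it is absolutely irreducible. Proposition \ref{height} then gives polynomials $G_{j,a}\in\bar k_j[t,T,Y]$ whose degree is bounded independently of $j$.

By \L o\'s's theorem, these define an irreducible $G_a\in k^*[t,T,Y]$, monic and separable of degree at least $2$ in $Y$. For a fixed $b\in\Lambda_a$ and almost all $j$, the polynomial $G_{j,a}(t,b,Y)$ has a root in $\bar k_j[t]$. The degree of this root is bounded independently of $j$. Hence $G_a(t,b,Y)$ has a root in $k^*[t]$.

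Consider the set of $b\in\Lambda$ at which none of these $G_a$ has a root. It is contained in the union of a finite set and the negligible $\Lambda_a$. This contradicts Lemma \ref{hilbert}.

\emph{The case $\nu=1$.} Let $K_s$ be the separable closure of $k(t)$ in $K$, and $Q=[K:K_s]\le N$. The monic polynomial whose roots are the $Q$-th powers of the roots of $F$ lies in $K_s[T,Y]$ and has degree at most $ND$. It satisfies the hypothesis over $K_s$. If one of its roots $y^Q$ lies in $K_s(T)$, then $y$ is both separable and purely inseparable over $K(T)$, so $y\in K(T)$. Thus we may assume that $K/k(t)$ is separable.

Let $\sigma$ run over the embeddings of $K$ in a separable closure of $k(t)$. For $\theta\in K$ put
\[
F^*(T,Y)=\prod_{(y_\sigma)}\Bigl(Y-\sum_\sigma\sigma(\theta)y_\sigma\Bigr),
\]
where each $y_\sigma$ runs over the roots of $F^\sigma$. This polynomial lies in $k(t)[T,Y]$, and its degree is bounded in terms of $D$ and $N$. By the linear independence of the $\sigma$, its roots are distinct for $\theta$ outside finitely many proper $k(t)$-subspaces of $K$. Fix such a $\theta$.

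If $F^*(b,Y)$ is separable, so is $F(b,Y)$. A root $y\in K$ of the latter gives the root $\operatorname{Tr}_{K/k(t)}(\theta y)$ of the former. So, for a suitable $B$, the first case shows that some $\sum_\sigma\sigma(\theta)y_\sigma$ lies in $k(t,T)$. As the roots of $F^*$ are distinct, $\tau(y_\sigma)=y_{\tau\sigma}$ for every $\tau$ in the absolute Galois group of $k(t,T)$. In particular $y_{\mathrm{id}}\in K(T)$.

\emph{The general case.} The same $B$ works, by induction on $\nu$. Let $b\in B$ satisfy $\Delta(T_1,\dots,T_{\nu-1},b)\ne0$. By induction, $F(T_1,\dots,T_{\nu-1},b,Y)$ has a root in $K(T_1,\dots,T_{\nu-1})$. This field has degree at most $N$ over $k(T_1,\dots,T_{\nu-1})(t)$, so the case $\nu=1$ applies to it.
\end{proof}

\section{Consequences and remarks}

Part (B) of Theorem \ref{main} is Proposition \ref{test} for $F=Y^r-f$, the case $f=0$ being trivial. For the other parts we follow B\"uchi's idea of treating monomials as independent unknowns. We use two variables, since in characteristic $2$ the product cannot be recovered from the square.

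\begin{prop}\label{linear}
For all $d\ge2$ and $N$ there is a finite set $B\subset\bZ[t]$, containing $0$ and $1$, with the following property. Let $[K:k(t)]\le N$, and let $P\in K[X]$ be of degree $d$ and not affine, with $P'\ne0$. Let $\varphi$ be a $K$-linear form on the polynomials in $K[X_1,X_2]$ of degree at most $d^2$, with $\varphi(1)=1$. Suppose that
\[
\varphi(P(g))\in P(K)
\]
for every $g$ of degree at most $d$ with coefficients in $B$. Then
\[
\varphi(X_1X_2)=\varphi(X_1)\varphi(X_2),\qquad \varphi(P(X_1))=P(\varphi(X_1)).
\]
\end{prop}

\begin{proof}
Let $g=\sum_{i+j\le d}T_{ij}X_1^iX_2^j$ have indeterminate coefficients, and put $f=\varphi(P(g))\in K[T_{ij}]$. This polynomial has degree $d$, and it becomes $P(T_{00})$ when the other variables are set to zero. As $f$ is not constant and $P'\ne0$, the polynomial $P(Y)-f$ is separable in $Y$. By Proposition \ref{test}, $f=P(\ell)$ for a polynomial $\ell$, necessarily of degree one.

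Write $\ell=\alpha+\zeta T_{00}+\ell_1$, where $\ell_1$ is a linear form in the other variables. Then $P(\alpha+\zeta T_{00})=P(T_{00})$. So $\zeta\ne0$ and $f=P(T_{00}+\ell_1/\zeta)$. In other words,
\[
\varphi(P(g))=P(\psi(g))
\]
for a linear form $\psi$ with $\psi(1)=1$.

Comparing homogeneous parts, we get $\varphi(g^r)=\psi(g)^r$ for every exponent $r$ that occurs in $P$. Now replace $g$ by $g+T$ and compare powers of $T$. This gives
\begin{equation}\label{powers}
\varphi(g^j)=\psi(g)^j\quad\text{whenever }\tbinom rj\ne0\text{ in }K.
\end{equation}
Since $P'\ne0$, we may take $j=1$. Hence $\psi(g)=\varphi(g)$, which proves the second assertion.

In characteristic zero put $Q_0=Q=1$. In characteristic $p$, some positive exponent $r$ of $P$ is not a power of $p$. In base $p$ it has a digit at least $2$ or two non-zero digits. By Lucas's theorem there are powers $Q_0$ and $Q\le d$ of $p$, with $Q>1$ if $p=2$, such that $\binom{r}{Q_0(1+Q)}\ne0$ in $K$. So in every characteristic \eqref{powers} holds for $j=Q_0(1+Q)$.

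Substitute $g=ug_1+vg_2$ and compare the coefficients of $u^{Q_0}v^{Q_0Q}$. After cancelling a factor $2$ if $Q=1$, we obtain
\[
\varphi\bigl((g_1g_2^Q)^{Q_0}\bigr)=\bigl(\varphi(g_1)\varphi(g_2)^Q\bigr)^{Q_0}
\]
for all $g_1,g_2$ of degree at most $d$. Hence $\varphi(g_1)\varphi(g_2)^Q$ depends only on $g_1g_2^Q$. The pairs $(X_1^Q,1)$ and $(1,X_1)$ give $\varphi(X_1^Q)=\varphi(X_1)^Q$. The pairs $(X_1^Q,X_2)$ and $(1,X_1X_2)$ then give
\[
\varphi(X_1)^Q\varphi(X_2)^Q=\varphi(X_1X_2)^Q.
\]
The first assertion follows, since the $Q$-th power map is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(D)}]
For $u=(u_{ij})_{i+j\le d^2}$, let $\varphi_u$ be the linear form $X_1^iX_2^j\mapsto u_{ij}$. Consider the formula
\begin{equation}\label{formula}
\exists u\ \Bigl((u_{00},u_{10},u_{01},u_{11})=(1,x,y,z)\ \wedge\ \bigwedge_g\varphi_u(P(g))\in P(R)\Bigr),
\end{equation}
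where $g$ runs over the finite set of Proposition \ref{linear}. Each $\varphi_u(P(g))$ is a linear form in $u$. Its coefficients lie in the ring generated by $t$ and the coefficients of $P$. So \eqref{formula} can be written in the stated language.

By Proposition \ref{linear}, the formula implies $z=xy$. Conversely, if $z=xy$, take $u_{ij}=x^iy^j$; then $\varphi_u(P(g))=P(g(x,y))\in P(R)$. For $P=X^r$ the formula depends only on $N$ and $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(U)}]
Write $P=P_0^{p^a}$ with $P_0\in\bF_p[X]$ and $P_0'\ne0$. Then $P_0$ is not affine. Raising each equation to the power $p^a$ turns a system \eqref{system} for $P_0$ into an equivalent one for $P$. So we may assume that $P'\ne0$.

In each case $R$ is integrally closed and contains an element $t$ such that its fraction field $K$ is finite over some $k(t)$. Hilbert's tenth problem over $R$, with the stated coefficients, is undecidable. This is due to Denef \cite{Denef} for $k[t]$ and to Shlapentokh \cite{Sh1} for $S$-integers. For global function fields it is due to Pheidas, Videla, Shlapentokh and Eisentr\"ager \cite{Pheidas,Videla,Sh2,Eis}.

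Take a system of polynomial equations over $R$. By adding unknowns we may assume that it consists of linear equations and equations $z=xy$, and that every unknown occurs in one of the latter. Replace each equation $z=xy$ by \eqref{formula}. We obtain linear equations in a vector $w$ of unknowns, together with equations $L_j(w)=P(x_j)$, where the $L_j$ are linear forms and the $x_j$ are new unknowns. Eliminate $w$ by linear algebra over the fraction field of the coefficient ring, and clear denominators. This effectively produces a system \eqref{system}, which is solvable in $R$ if the original system is.

Conversely, a solution $(x_j)$ in $R$ yields a vector $w$ over $K$. By Proposition \ref{linear}, $w$ gives a solution of the original system in $K$. For each equation $z=xy$, the same proposition shows that $P(x)$ is one of the $P(x_j)$. By symmetry, so is $P(y)$. Thus $x$ and $y$ are integral over $R$, and $x,y,z\in R$. This proves the undecidability.

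Finally, let $R$ be $\bF_q[t]$ or $\bF_q(t)$, and let $r$ be a power of $p$. The $r$-th powers form the subring $\bF_q[t^r]$ or $\bF_q(t^r)$, over which $R$ has the basis $1,t,\dots,t^{r-1}$. A diagonal system is then a linear system over this subring, so its solvability is decidable.
\end{proof}

\begin{rem}
Affine polynomials must be excluded from (D). If $P$ is affine, every positive existentially definable subset of $R^3$ is a finite union of cosets of subgroups. Suppose that the graph of multiplication were such a union. By B.~H.~Neumann's lemma, one of the cosets would project onto a coset of a subgroup of finite index in $R^2$. This subgroup contains $(u,0)$ and $(0,v)$ for some non-zero $u$ and $v$. The mixed difference of $xy$ in these two directions would vanish, but it equals $uv$.
\end{rem}

\begin{rem}
The set $B$ in (B) must depend on $N$, since one may adjoin to $k(t)$ the $r$-th roots of all the values $f(b)$. By \eqref{frob}, for $r=2$ it cannot consist of constants. Our proof obtains $B$ by compactness and does not exhibit it. The proof also uses multiplication by $t$, which belongs to the language of \cite{Pasten,SV} as well. We make no claim about definability in small characteristic without that symbol.
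\end{rem}

\end{document}
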